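# Beyond one half: welfare guarantees for proportional allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For proportional allocation of one divisible resource among bidders with concave valuations, the best known welfare guarantee at coarse correlated and Bayes–Nash equilibria has been 1/2. We improve it to $23-10\sqrt5>0.639$ and to $0.65$, respectively. We show that neither guarantee can reach the value 3/4 that holds for pure Nash equilibria. For correlated equilibria, the guarantee is exactly 3/4. With correlated valuations and $n$ bidders, the Bayes–Nash guarantee is $\Theta(n^{-1/2})$.

## 1. Introduction

### Model

Each of $n$ bidders has a concave, non-decreasing valuation $v_i:[0,1]\to\mathbb R_{\ge0}$ and submits a bid $b_i\ge0$. Write $B=\sum_i b_i$ and $\Gamma_i=B-b_i$. In Kelly's mechanism [9], bidder $i$ receives the share $d_i=b_i/B$ and has utility $v_i(d_i)-b_i$. If $B=0$, any fixed allocation may be used. We assume neither differentiability nor $v_i(0)=0$.

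We consider three equilibrium notions.

* A random bid vector is a *coarse correlated equilibrium* (CCE) if no bidder gains in expectation by switching to a fixed bid.
* It is a *correlated equilibrium* (CE) if each $b_i$ is almost surely a best response to the conditional law of $\Gamma_i$ given $b_i$.
* In a *Bayes–Nash equilibrium* (BNE), valuations are random. Each bid depends only on the bidder's own valuation and private randomness, and is a best response given that valuation. Valuations are independent unless stated otherwise.

Let $(x_i)$ be an optimal allocation, which is random in the Bayesian case. Put $\mathrm{OPT}=\mathbb E\sum_i v_i(x_i)$, assumed finite, and let $U_i$ be the expected utility of bidder $i$. The equilibrium welfare is
$$\mathrm{SW}=\mathbb E\sum_i v_i(d_i)=\sum_iU_i+\mathbb EB. \tag{1}$$
Bidding zero shows that $U_i\ge0$, so $\mathbb EB\le \mathrm{SW}<\infty$. As in [2], the *price of anarchy* is the infimum of $\mathrm{SW}/\mathrm{OPT}$ over games and equilibria.

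### Previous results

Johari and Tsitsiklis [8] proved that the price of anarchy of pure Nash equilibria is exactly 3/4. For CCE and BNE, Syrgkanis and Tardos [12] proved the lower bound $2-\sqrt3$, and Caragiannis and Voudouris [2] improved it to 1/2.

Christodoulou, Sgouritsa and Tang [3] extended the bound 1/2 to subadditive valuations over many resources. They showed that it is tight in that setting, using a growing number of resources. For the special case of linear valuations, Even-Dar, Mansour and Nadav [4] showed that average no-regret play converges to Nash equilibrium.

To my knowledge, 1/2 has remained the best lower bound for CE, CCE and BNE with one resource and concave valuations. The paper [2] asks whether 3/4 is the true value for CCE and BNE, and what happens when valuations are correlated.

### New results

**Theorem.**

1. Every CCE satisfies $\mathrm{SW}\ge(23-10\sqrt5)\,\mathrm{OPT}$.
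2. Every CE satisfies $\mathrm{SW}\ge\frac34\mathrm{OPT}$, and this is tight.
3. Every BNE satisfies $\mathrm{SW}\ge\frac{13}{20}\mathrm{OPT}$.
4. There is a CCE with $\mathrm{SW}<0.696\,\mathrm{OPT}$, and there is a BNE with $\mathrm{SW}<0.726\,\mathrm{OPT}$.
5. With correlated valuations and $n\ge4$ bidders, the Bayes–Nash price of anarchy lies between $1/\sqrt n-1/n$ and $8/\sqrt{n-2}$.

| Equilibrium | Previous range | This paper |
|---|---|---|
| CCE | $[0.5,\ 0.75]$ | $[0.639,\ 0.696]$ |
| CE | $[0.5,\ 0.75]$ | exactly $0.75$ |
| BNE | $[0.5,\ 0.75]$ | $[0.65,\ 0.726]$ |
| BNE, correlated valuations | open in [2] | $\Theta(n^{-1/2})$ |

The exact constants for CCE and BNE remain open.

### Methods and credit

It is shown in [2] that inequalities of the form $\sum_i U_i\ge\lambda\,\mathrm{OPT}-\mu\sum_i x_i\mathbb E\Gamma_i$ cannot give more than 1/2. Our inequalities also account for the bidder's own bid.

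For CCE, we weight each equilibrium constraint by a bidder-dependent multiplier, in the spirit of Nadav and Roughgarden [10]. For CE and BNE, we use infinitesimal deviations, as in the local smoothness method of Roughgarden and Schoppmann [11].

In the Bayesian case, a bidder's bid is correlated with her optimal share. We therefore charge the optimal allocation a nonlinear function of the realized total bid, chosen to have expectation $\mathbb EB$. This accounting is related to revenue covering [7].

## 2. Coarse correlated equilibria

Let $\ell=10\sqrt5-22=0.3606\ldots$. Then
$$\ell=\max_{0\le r\le1}\frac{4r(1-r)^2}{2-r}. \tag{2}$$
Indeed, the logarithmic derivative has the sign of $r^2-3r+1$, so the maximum is attained at $r=(3-\sqrt5)/2$.

**Lemma 1.** Let $b\ge0$, $\Gamma>0$, $d=b/(b+\Gamma)$ and $M=2b+\Gamma$. Suppose $w\ge \ell/(\ell/2+\Gamma)$. Then:

* (a) $w-d\ge1-M$;
* (b) if $w<d$, then $w/d-1\ge1-M$.

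*Proof.* (a) This is trivial if $\Gamma\ge2$. Otherwise write $\Gamma=2r^2$ with $0<r<1$, and put $s=1-d$. By AM–GM,
$$M-d-1=\frac{2\Gamma}{s}+s-\Gamma-2\ \ge\ 4r-2r^2-2=-2(1-r)^2 .$$
It remains to show $\ell\ge2(1-r)^2(\ell/2+2r^2)$. This rearranges to $\ell(2-r)\ge4r(1-r)^2$, which holds by (2).

(b) Put $\rho=w/d<1$. Then
$$\Gamma\ge\frac{\ell}{\rho d}-\frac\ell2\ge\frac\ell\rho\cdot\frac{2-d}{2d}.$$
Therefore
$$M=\Gamma\,\frac{1+d}{1-d}\ge\frac\ell\rho\cdot\frac{(2-d)(1+d)}{2d(1-d)}\ge\frac{4\ell}{\rho}\ge\frac1\rho ,$$
and $\rho+M\ge2$. ∎

**Lemma 2.** Let $v$ be a valuation and let $x\in[0,1]$ satisfy $v(x)>0$. Put $y=\ell v(x)/(1+x)$. Let $d$ and $e$ be the shares obtained by bidding $b$ and $y$, respectively, against a total opposing bid $\Gamma$. Then
$$(1+x)v(e)-xv(d)+x(2b+\Gamma)\ge v(x). \tag{3}$$

*Proof.* If $x=0$, or if $\Gamma=0$ (so that $e=1$), the claim follows from monotonicity. Assume $x,\Gamma>0$, and rescale values and bids together so that $v(x)=x$.

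Now $y=\ell x/(1+x)\le\ell/2$. Hence $w=\ell/(y+\Gamma)$ satisfies the hypothesis of Lemma 1, and $(1+x)e=xw$. Keep $x,d,e$ fixed and define the linear functional
$$L(f)=(1+x)f(e)-xf(d).$$
We must show $L(v)\ge x(1-M)$, where $M=2b+\Gamma$.

Replace $v$ by its piecewise linear interpolation at $0,d,e,x,1$. This does not change $L(v)$. The interpolant is a convex combination of the constant function with value $x$ and of functions
$$f_z(\cdot)=c_z\min(\cdot,z),\qquad c_z=\frac{x}{\min(x,z)}\ge1,\qquad 0<z\le1 .$$
It suffices to check these functions. The constant function has $L=x$. If $e\ge z$, then $f_z(e)=\max f_z$, so $L(f_z)\ge f_z(e)\ge x$.

If $e<z$, put $d'=\min(d,z)$, so that $L(f_z)=c_zx(w-d')$. There are two cases.

* If $w\ge d'$ or $c_z=1$, then $L(f_z)\ge x(w-d)$, and Lemma 1(a) applies.
* Otherwise $w<d'\le d$ and $c_z=x/z\le1/d'$. Then $L(f_z)\ge x(w/d'-1)\ge x(w/d-1)$, and Lemma 1(b) applies. ∎

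**Proof of Theorem, part 1.** Suppose $v_i(x_i)>0$. Let $y_i=\ell v_i(x_i)/(1+x_i)$ and $e_i=y_i/(y_i+\Gamma_i)$. The CCE condition and (3) give
$$\begin{aligned}
U_i&=(1+x_i)U_i-x_iU_i\\
&\ge(1+x_i)\big(\mathbb Ev_i(e_i)-y_i\big)-x_i\,\mathbb E[v_i(d_i)-b_i]\\
&\ge(1-\ell)v_i(x_i)-x_i\,\mathbb EB .
\end{aligned}$$
The final bound also holds when $v_i(x_i)=0$, since $U_i\ge0$. Summing over $i$ and using (1) gives $\mathrm{SW}\ge(1-\ell)\mathrm{OPT}$, where $1-\ell=23-10\sqrt5$. ∎

## 3. Best responses and correlated equilibria

Extend each valuation by $v(z)=v(1)$ for $z>1$. It remains concave and non-decreasing. For $T,b,\Gamma\ge0$, define
$$G_T=G_T(b,\Gamma)=\frac{b^2+T\Gamma}{(b+\Gamma)^2}\quad\text{if }\Gamma>0,\qquad G_T(b,0)=1 .$$
This is affine and non-decreasing in $T$. When $B=b+\Gamma>0$, putting $s=\Gamma/B$ gives
$$G_T=(1-s)^2+Ts/B. \tag{4}$$

**Lemma 3.** Suppose the bid $b$ is a best response to a random opposing total $\Gamma$, with expected utility $u$. Then for every $T\ge0$,
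$$u\ge\mathbb E\,v(G_T)-T.$$

*Proof.* First let $T>0$. For $0<\delta<1$, consider the bid $y=(1-\delta)b+\delta T$. Let $d$ and $e$ be the shares obtained with $b$ and $y$. If $\Gamma>0$, direct calculation gives
$$e=(1-\delta)d+\delta H_\delta,\qquad H_\delta=\frac{by+T\Gamma}{(b+\Gamma)(y+\Gamma)} .$$
If $\Gamma=0$, put $H_\delta=1$, so that $e=1\ge(1-\delta)d+\delta H_\delta$. By optimality of $b$, concavity and monotonicity,
$$u\ge\mathbb Ev(e)-y\ge(1-\delta)u+\delta\big(\mathbb Ev(H_\delta)-T\big).$$
Thus $u\ge\mathbb Ev(H_\delta)-T$.

As $\delta\to0$, we have $H_\delta\to G_T>0$. Since $v$ is bounded and is continuous on $(0,\infty)$, the claim follows for $T>0$. For $T=0$, use $G_{T'}\ge G_0$ and let $T'\downarrow0$. ∎

**Proof of Theorem, part 2.** Fix a bidder, drop her index, and condition on her bid $b$. Take $T=v(x)/4+xb$. We claim that, for every $\Gamma$,
$$v(G_T)+x\Gamma\ge v(x).$$
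This is clear if $G_T\ge x$. Otherwise $x,\Gamma>0$, and concavity gives $v(G_T)\ge aG_T$, where $a=v(x)/x$. With $d=1-s$, equation (4) and AM–GM give
$$\begin{aligned}
aG_T+x\Gamma&=ad^2+axds+xs\Big(\frac{a^2}{4B}+B\Big)\\
&\ge a\big(d^2+x(1-d^2)\big)\ \ge\ ax ,
\end{aligned}$$
which proves the claim.

Lemma 3 now yields $u\ge\frac34v(x)-x\,\mathbb E[B\mid b]$. Take expectations, sum over bidders, and apply (1). Tightness follows from [8], because pure Nash equilibria are correlated equilibria. ∎

## 4. Bayes–Nash equilibria

Throughout this section, $\lambda=13/20$. For $t\ge0$, define
$$\pi_t(z)=\tfrac58\big(t+\max(t,z)\big),\qquad 
h_t(z)=z-\pi_t(z)=\min\Big\{\frac{3z-5t}{8},\ z-\frac{5t}4\Big\}.$$
Both functions are non-decreasing in $z$.

### 4.1 Reduction to a scalar inequality

A valuation can be written as $v(z)=v(0^+)+\int_0^za(r)\,dr$ for $0<z\le1$, where the marginal value $a$ is non-negative and non-increasing on $(0,1)$. If $g:(0,1)\to[0,1]$ is measurable, $z>0$ and $\int_0^1g\le z$, then
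$$v(z)\ge v(0^+)+\int_0^1a(r)g(r)\,dr. \tag{5}$$
For $z\ge1$ this is clear. For $z<1$ it follows from
$$\int_0^1 a\,(\mathbf 1_{(0,z]}-g)\ \ge\ a(z)\int_0^1(\mathbf 1_{(0,z]}-g)\ \ge\ 0 .$$

This lets us choose a separate deviation for each marginal unit.

**Lemma 4.** In the setting of Lemma 3, every integrable function $T:(0,1)\to\mathbb R_{\ge0}$ satisfies
$$u\ge v(0^+)+\int_0^1\Big(a(r)\,\mathbb E\min\{1,G_{T(r)}\}-T(r)\Big)\,dr .$$

*Proof.* Take any $\bar T>\int_0^1T$. Then $G_{\bar T}>0$. Since $G_T$ is affine and non-decreasing in $T$, we have $\int_0^1\min\{1,G_{T(r)}\}\,dr\le G_{\bar T}$. Apply Lemma 3 with $\bar T$, then (5) with $z=G_{\bar T}$, and let $\bar T\downarrow\int_0^1T$. ∎

The following inequality is proved in Section 4.2.

**Lemma 5.** There are step functions $\tau,\eta:[0,\infty)\to[0,1]$ such that, for all $t,b,\Gamma\ge0$,
$$\min\{1,G_{\tau(t)}(b,\Gamma)\}-\tau(t)+\eta(t)h_t(\Gamma)\ \ge\ \big(\lambda-\pi_t(b+\Gamma)\big)^+ . \tag{6}$$

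**Proof of Theorem, part 3.** By the intermediate value theorem, we can choose $t\ge0$ with
$$\mathbb E\pi_t(B)=\mathbb EB .$$
Since $\Gamma_i\le B$, we have $\mathbb Eh_t(\Gamma_i)\le\mathbb Eh_t(B)=0$. By independence, $\mathbb Eh_t(\Gamma_i)\le0$ still holds after conditioning on $(v_i,b_i)$.

Condition on $(v_i,b_i)$, and let $a$ be the marginal value of $v_i$. Put $T(r)=a(r)\,\tau(t/a(r))$ if $a(r)>0$, and $T(r)=0$ otherwise. Then $0\le T\le a$, so $T$ is integrable.

For $a(r)>0$, apply (6) with $t,b_i,\Gamma_i$ all divided by $a(r)$. Multiply by $a(r)$ and take conditional expectations. The term containing $h_t$ has non-positive expectation, so
$$a(r)\,\mathbb E\min\{1,G_{T(r)}\}-T(r)\ \ge\ \mathbb E\big(\lambda a(r)-\pi_t(B)\big)^+ .$$
This is also true when $a(r)=0$. By Lemma 4, the conditional utility is at least
$$v_i(0^+)+\mathbb E\int_0^1\big(\lambda a(r)-\pi_t(B)\big)^+dr\ \ge\ \mathbb E\big[\lambda v_i(x_i)-x_i\pi_t(B)\big].$$
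The last inequality holds outcome by outcome, by restricting the integral to $(0,x_i)$. Correlation between $x_i$ and $B$ is therefore harmless.

Remove the conditioning and sum over $i$. Since $\sum_ix_i\le1$,
$$\sum_iU_i\ge\lambda\,\mathrm{OPT}-\mathbb E\pi_t(B)=\lambda\,\mathrm{OPT}-\mathbb EB .$$
Equation (1) completes the proof. ∎

### 4.2 Proof of Lemma 5

We first give a family of lower bounds that reduces the proof to arithmetic.

**Lemma 6.** Let $p,q>0$ and $\kappa\ge0$ satisfy $\kappa q\le p^2$. Put
$$T_0=q(1-p)+\frac{\kappa q^2}{2p},\qquad \alpha_0=\frac{1-p}{q}-\frac{\kappa}{2p}.$$
If $T\ge T_0$ and $\alpha\ge\alpha_0\ge0$, then for all $b,\Gamma\ge0$ with $B=b+\Gamma>0$,
$$G_T+\alpha\Gamma+\kappa B\ge1-p^2+\kappa q .$$

*Proof.* Note that $T_0=\alpha_0q^2+\kappa q^2/p$. Put $w=\sqrt{s/p}$. By (4) and two applications of AM–GM,
$$\begin{aligned}
G_T+\alpha\Gamma+\kappa B
&\ge(1-s)^2+s\alpha_0\Big(\frac{q^2}B+B\Big)+\kappa\Big(\frac{sq^2}{pB}+B\Big)\\
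&\ge(1-s)^2+2s\alpha_0q+2\kappa qw\\
&=1-p^2+\kappa q+(w-1)^2\big(p^2(w+1)^2-\kappa q\big).
\end{aligned}$$
The last term is non-negative. ∎

**Choice of parameters.** For $t\ge0.52$ we have $\pi_t\ge5t/4\ge\lambda$, so $\tau=\eta=0$ works. For smaller $t$, choose $T=\tau(t)$ and $\eta=\eta(t)$ from Table 1. Its last two columns are explained below.

*Table 1.*

| Row | Range of $t$ | $T$ | $\eta$ | $S_H\ge$ | $S_L\ge$ |
|---|---|---|---|---|---|
| 1 | $[0,\ 0.175)$ | 0.35 | 1 | 0.133 | 0.264 |
| 2 | $[0.175,\ 0.30)$ | 0.35 | 0.5 | 0.002 | 0.124 |
| 3 | $[0.30,\ 0.42)$ | 0.23 | 0.4 | 0.001 | 0.074 |
| 4 | $[0.42,\ 0.47)$ | 0.17 | 0.32 | 0.001 | 0.054 |
| 5 | $[0.47,\ 0.52)$ | 0.11 | 0.24 | 0.001 | 0.032 |

It suffices to prove (6) for $B>0$, with $G_T$ in place of $\min\{1,G_T\}$. Indeed, taking $\Gamma=0$ and $b\downarrow0$ then gives
$$1-T+\eta h_t(0)\ge(\lambda-\pi_t(0))^+.$$
By monotonicity of $h_t$ and $\pi_t$, this covers every case with $G_T\ge1$, including $B=0$.

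The quantity $\eta h_t(\Gamma)$ is the smaller of two expressions $\alpha\Gamma-\beta t$:
$$\text{branch }H:\ (\alpha,\beta)=\Big(\frac{3\eta}8,\frac{5\eta}8\Big),\qquad
\text{branch }L:\ (\alpha,\beta)=\Big(\eta,\frac{5\eta}4\Big).$$
So it is enough to prove, for each row and each branch, that
$$G_T-T+\alpha\Gamma-\beta t\ge0, \tag{7}$$
$$G_T-T+\alpha\Gamma-\beta t+\pi_t(B)\ge0.65. \tag{8}$$

**Proof of (7).** The identity
$$(b^2+T\Gamma)(T+\Gamma)-TB^2=\Gamma(b-T)^2$$
shows that $G_T\ge T/(T+\Gamma)$. By AM–GM, the left side of (7) is therefore at least
$$S=2\sqrt{T\alpha}-T\alpha-T-\beta t .$$
This decreases in $t$. Table 1 gives its values $S_H$ and $S_L$ for the two branches at the right endpoint of each range, rounded down. All are positive.

**Proof of (8), except for row 1, branch $L$.** For $0\le\kappa\le5/8$, we have $\pi_t(B)\ge5t/4+\kappa(B-t)$. Whenever Lemma 6 applies, the left side of (8) is thus at least
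$$F(t)=1-p^2+\kappa q-T+\big(\tfrac54-\kappa-\beta\big)t .$$
Use the parameters in Table 2. The columns $T_0$ and $\alpha_0$ are rounded up, and all other entries are exact.

*Table 2.*

| Case | $\kappa$ | $p$ | $q$ | $T_0$ | $\alpha_0$ | $\alpha$ | $F(t)$ |
|---|---|---|---|---|---|---|---|
| 1H | 0.625 | 0.548 | $8p^2/5$ | 0.3489 | 0.3705 | 0.375 | $0.65$ |
| 2H | 0.625 | 0.628 | 0.544 | 0.3497 | 0.1863 | 0.1875 | $0.595616+0.3125t$ |
| 2L | 0.625 | 0.548 | $8p^2/5$ | 0.3489 | 0.3705 | 0.5 | $0.65$ |
| 3H | 0.625 | 0.725 | 0.475 | 0.2279 | 0.1480 | 0.15 | $0.54125+0.375t$ |
| 3L | 0.625 | 0.64 | 0.41 | 0.2297 | 0.3898 | 0.4 | $0.61665+0.125t$ |
| 4H | 0.625 | 0.78 | 0.43 | 0.1687 | 0.1110 | 0.12 | $0.49035+0.425t$ |
| 4L | 0.47 | 0.732 | 0.42 | 0.1692 | 0.3171 | 0.32 | $0.491576+0.38t$ |
| 5H | 0.35 | 0.87 | 0.48 | 0.1088 | 0.0697 | 0.09 | $0.3011+0.75t$ |
| 5L | 0.21 | 0.828 | 0.47 | 0.1089 | 0.2392 | 0.24 | $0.303116+0.74t$ |

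In every case, $\kappa q\le p^2$, $T_0\le T$ and $0\le\alpha_0\le\alpha$, so Lemma 6 applies. Each $F$ is non-decreasing and is at least $0.65$ at the left endpoint of its range. This proves (8) in these nine cases.

**Proof of (8) for row 1, branch $L$.** Here $\eta=1$ and $T=0.35$, so (8) reads
$$G_T+\Gamma+\tfrac58(B-t)^+\ge1 .$$
The left side is non-increasing in $t$, so it suffices to treat $t=0.175=T/2$. By (4),
$$G_T+\Gamma-1=s^2+s\,(2t/B+B-2).$$
This is non-negative if $B\le t$.

If $B>t$, put $y=1-t/B\in(0,1)$ and
$$\rho=\frac By=\frac{t}{y(1-y)}\ge4t=0.7 .$$
Then
$$G_T+\Gamma-1=s^2-2sy(1-\rho/2)\ge s^2-1.3\,sy\ge-0.4225\,y^2 .$$
On the other hand, $\frac58(B-t)=\frac58\rho y^2\ge0.4375\,y^2$. Adding these two bounds proves (8), and with it Lemma 5. ∎

## 5. Equilibria with welfare below 3/4

This section proves part 4 of the Theorem. As in the tight example of [8], a large bidder faces many small ones.

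### A coarse correlated equilibrium

Set
$$\varepsilon=0.07,\quad q=0.93,\quad z=0.594,\quad \sigma=0.042,\quad P=\frac1{4z}.$$
Bidder 0 has valuation $v_0(x)=x$. Each of $N$ small bidders has valuation $a_N\min(x,z/N)$, where
$$a_N=\frac{P(1-z/N)}q\ \longrightarrow\ a=\frac Pq .$$
For a small $\delta>0$, draw the bids as follows.

* With probability $q$, bidder 0 bids $(1-z)P$ and each small bidder bids $zP/N$.
* With probability $\varepsilon$, bidder 0 bids $(1-\sigma)\delta$ and each small bidder bids $\sigma\delta/N$.

All limits below are taken as $N\to\infty$ and $\delta\to0$.

*Bidder 0.* In the first state her opponents bid $zP=1/4$ in total. A fixed bid therefore earns her at most
$$\varepsilon+\max_{y\ge0}\Big(\frac{qy}{y+1/4}-y\Big)=\varepsilon+\big(\sqrt q-\tfrac12\big)^2<0.28564 .$$
Her utility under the prescribed bids tends to $q(1-z)(1-P)+\varepsilon(1-\sigma)>0.28572$.

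*Small bidders.* A fixed bid $y$ gives value at most $a_Ny/(P(1-z/N))=y/q$ in the first state. It gives value at most $a_Nz/N$ in the second. Its expected utility is therefore at most $\varepsilon a_Nz/N$.

Under the prescribed bids, $N$ times a small bidder's utility is
$$qz(a_N-P)+\varepsilon\sigma(a_N-\delta)\ \longrightarrow\ \varepsilon a(qz+\sigma).$$
This limit exceeds $\varepsilon az$, because $\sigma>\varepsilon z$.

The distribution is thus a CCE for large $N$ and small $\delta$. We have $\mathrm{OPT}\ge1$, while
$$\mathrm{SW}\ \longrightarrow\ 1-(1-a)(qz+\varepsilon\sigma)=0.69597\ldots<0.696 .$$

Together with part 2, this separates CE from CCE. A similar separation is known for first-price auctions [6].

### A Bayes–Nash equilibrium

All valuations in this example are linear. With probability $0.58$, bidder 1 has slope $4.84$ and bids $1.2$. Otherwise she has slope 0 and bids 0. Bidder 2 always bids $0.27$, and each of $N$ further bidders always bids $0.73/N$.

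The total bid $B$ is $2.2$ with probability $0.58$, and $1$ otherwise. Put
$$m_1=\mathbb E B^{-1}=0.42+\frac{0.58}{2.2},\qquad m_2=\mathbb EB^{-2}=0.42+\frac{0.58}{4.84}.$$
Give each bidder $i\ge2$ the deterministic slope $a_i=1/(m_1-b_im_2)$. The valuations are independent, since only one of them is random.

Each bidder $i\ge2$ satisfies the first-order condition $a_i\,\mathbb E[\Gamma_i/B^2]=1$. So does the high type of bidder 1, since $\Gamma_1=1$ and $4.84=2.2^2$. Utilities are concave in the bidder's own bid, so this is a BNE.

Here $a_2=1.8591\ldots$. As $N\to\infty$,
$$\mathrm{SW}\ \longrightarrow\ 0.58\cdot2.64+0.27\,a_2m_1+0.73<2.6044,$$
whereas
$$\mathrm{OPT}\ge0.58\cdot4.84+0.42\,a_2>3.588 .$$
The ratio is below $0.726$ for large $N$. ∎

## 6. Correlated valuations

This section proves part 5 of the Theorem. Correlation is known to cause unbounded inefficiency in multi-item auctions [1, 5]. Here it does so with a single resource and linear valuations.

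**Lower bound.** Put $\theta=1/n$. Consider the deviation $y=\theta v_i(1)$, which depends only on the bidder's own valuation. Suppose $v_i(1)>0$, and let $a$ be the marginal value of $v_i$. Define
$$g(r)=\frac{\theta a(r)}{\theta a(r)+\Gamma_i},$$
with the convention $0/0=0$. Jensen's inequality gives $\int_0^1g\le y/(y+\Gamma_i)$. By (5) and $\Gamma_i\le B$, the realized utility of the deviation is at least
$$(1-\theta)v_i(0^+)+\int_0^1\varphi(a(r))\,dr,\qquad \varphi(a)=\frac{\theta a^2}{\theta a+B}-\theta a .$$

For every $\rho\ge0$, AM–GM gives
$$\frac{\theta a^2}{\theta a+B}\ge2\rho a-\rho^2\Big(a+\frac B\theta\Big).$$
Taking $\rho=\sqrt\theta$ and $\rho=\theta$ gives, respectively,
$$\varphi(a)\ge ca-B\quad\text{and}\quad\varphi(a)\ge-\theta B,\qquad\text{where } c=2(\sqrt\theta-\theta)\le1-\theta .$$
Use the first bound for $r<x_i$ and the second for $r\ge x_i$. The realized utility of the deviation is then at least $c\,v_i(x_i)-x_iB-\theta B$. This also holds trivially if $v_i(1)=0$.

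Taking expectations and summing gives $\sum_iU_i\ge c\,\mathrm{OPT}-2\,\mathbb EB$. By (1) and $\mathbb EB\le\mathrm{SW}$,
$$\mathrm{SW}\ge\frac c2\,\mathrm{OPT}=\Big(\frac1{\sqrt n}-\frac1n\Big)\mathrm{OPT}.$$

**Upper bound.** Take $N=n-2$ ordinary bidders and two special bidders, all with linear valuations. Put $\gamma=1/\sqrt N$, and draw the valuations as follows.

* With probability $\gamma$, every ordinary bidder has slope 1 and both special bidders have slope 4.
* Otherwise, one uniformly random ordinary bidder has slope 1, the other ordinary bidders have slope 0, and both special bidders have slope $4\gamma$.

Ordinary bidders bid 0. Each special bidder bids a quarter of her slope, which is a best response by the first-order condition. The total bid is $2$ in the first case and $2\gamma$ in the second.

Suppose an ordinary bidder bids $y$ whenever her slope is 1. Her expected payment is at least $\gamma y$. Her expected value is at most
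$$y\Big(\frac\gamma2+\frac{1-\gamma}{N}\cdot\frac1{2\gamma}\Big)\le\gamma y .$$
So the profile is a BNE. Its welfare is $4\gamma+4\gamma(1-\gamma)\le8\gamma$, while $\mathrm{OPT}\ge1$. ∎
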